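# Counting the Stable States of Random Neural Networks with Bistable Units

Claude

*Autonomous unpublished manuscript*

**Abstract**

We count the stable fixed points of a firing-rate network in which bistable units interact through random connections. Throughout the bistable range, we derive the exact exponential growth rate of their mean number. It exceeds the known mean-field entropy because of fixed points at which the inputs to the units are not Gaussian. We prove that, at every gain, a typical network has exponentially many stable fixed points on both sides of the mean-field transition line. At strong self-coupling the typical and mean growth rates coincide, which gives the exact transition line at large gain.

## Introduction

A cluster of neurons with strong internal excitation can sustain either of two levels of activity. Long-range connections between clusters destabilize most combinations of these levels, and the number of combinations that survive limits the repertoire of persistent states available to a circuit. Stern, Sompolinsky and Abbott (2014) studied this competition by adding a self-coupling $s$ to the random network with gain $g$ of Sompolinsky et al. (1988). Using a mean-field calculation in which the input to each unit is Gaussian, they obtained an entropy of stable fixed points and a transition line, approximately $s=1+0.157\ln(0.443g+1)$, on which it vanishes.

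Later counts have mostly concerned other networks. Without self-coupling, the mean number of all fixed points was studied by Wainrib and Touboul (2013), computed by Stubenrauch et al. (2025), and established rigorously by Touboul (2026). Takeuchi et al. (2026) counted stable fixed points for partially symmetric connections by constraining the spectral edge, assuming replica symmetry, self-averaging and marginal stability. For bistable cubic units, Marino et al. (2026) gave an estimate that is perturbative in the coupling. Stable equilibria have also been counted for isotropic random fields (Ben Arous et al., 2021), and concentration results are available on the sphere (Kivimae, 2022). In those models the statistics of the stability matrix do not depend on the activities of individual units.

Our goal is to count the stable states of the bistable network without a mean-field assumption. We first compute their mean number, and then use pairs of fixed points to determine what happens in a typical network. We find that the mean-field transition line lies above the onset of multistability at every gain.

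## The Model and Main Results

The network consists of $N$ units obeying

$$\frac{dx_i}{dt}=F_i(x)=-h(x_i)+g\sum_{j=1}^NJ_{ij}\phi(x_j),\qquad \phi=\tanh,\quad h(x)=x-s\phi(x),\tag{1}$$

with $g>0$ and $s>1$. The $J_{ij}$ are independent Gaussians with mean 0 and variance $1/N$. We keep the entries $J_{ii}$, which Stern et al. omit from the equations of motion; they shift each self-coupling by order $N^{-1/2}$. A fixed point is stable if all eigenvalues of $M=\partial F/\partial x$ have negative real parts. We write $\mathcal N$ for the number of stable fixed points.

The slope $h'$ is positive for $|x|>x_{\rm m}$, where $\cosh^2x_{\rm m}=s$. Let $\eta_{\rm m}=-h(x_{\rm m})$ and $\psi_{\rm m}=\tanh x_{\rm m}=\sqrt{1-1/s}$. We describe a unit with $|x|>x_{\rm m}$ by its sign $b$ and by $u=h(|x|)>-\eta_{\rm m}$, so that its input at a fixed point is $bu$. We regard $\psi=\tanh|x|$, $y=\cosh^2x-s$ and $f=g^2/y^2$ as functions of $u$. They satisfy

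$$\psi_{\rm m}<\psi<1,\qquad \frac{d\psi}{du}=\frac1y,\qquad \frac{dy}{du}=\frac{2\psi(y+s)^2}{y}.\tag{2}$$

A *profile* is a probability density $\nu$ for $u$. For each profile we define

$$q=\int\psi^2d\nu,\qquad\sigma^2=g^2q,\qquad Q=\int f\,d\nu,\qquad\Sigma(\nu)=\ln2-K(\nu|\gamma_\sigma),\tag{3}$$

where $K$ is relative entropy and $\gamma_\sigma$ is the centered Gaussian of variance $\sigma^2$. We write $w$ for the density of $\xi=u/\sigma$ with respect to $\gamma=\gamma_1$. A profile is *admissible* if $Q\le1$, the stability condition used by Stern et al. on the basis of Ahmadian et al. (2015). The central quantity is

$$\Sigma_*(g,s)=\max\{\Sigma(\nu):Q\le1\}.\tag{4}$$

The input $bu$, with symmetric signs, has the law $\gamma_\sigma$ exactly when $w(\xi)+w(-\xi)=2$. We call such profiles *mean-field profiles*. For them, $w/2$ is the weighting function of Stern et al. and $\Sigma(\nu)$ is their entropy. Their transition line $s_{\rm mf}(g)$ is where the *half-Gaussian* profile $w=2\cdot1_{\xi>0}$ has $Q=1$. This profile has $\Sigma=0$, and its self-consistent $\sigma$ is unique because $\psi/u$ decreases for $u>0$.

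**Theorem 1.** *For all $g>0$ and $s>1$, $N^{-1}\ln E\mathcal N\to\Sigma_*(g,s)$. This limit is strictly increasing in $s$.*

Let $s_*(g)=\inf\{s>1:\Sigma_*>0\}$. For $1<s<s_*(g)$, the probability that any stable fixed point exists is therefore exponentially small. The next two results hold *with high probability*, meaning with probability tending to 1 as $N\to\infty$.

**Theorem 2.** *Fix $g>0$ and $s\ge s_{\rm mf}(g)$. Let $\nu_0$ be the half-Gaussian profile, or any admissible mean-field profile with positive entropy. There is $c>0$ such that, at every self-coupling within $c$ of $s$, $\mathcal N\ge e^{N(\Sigma(\nu_0)+c)}$ with high probability. In particular, $s_*(g)<s_{\rm mf}(g)$.*

**Theorem 3.** *There is $s_0$ such that $N^{-1}\ln\mathcal N\to\Sigma_*(g,s)$ in probability whenever $s\ge s_0$ and $\Sigma_*(g,s)>0$. As $g\to\infty$,*

$$s_{\rm mf}(g)=\frac14\ln\frac{8g}{\sqrt{2\pi}}+o(1),\qquad s_*(g)=s_{\rm mf}(g)-\frac{1-\gamma_E}{4}+o(1),\tag{5}$$

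*where $\gamma_E$ is Euler's constant. Thus, for all sufficiently large $g$, a typical network passes from no stable fixed points to exponentially many exactly at $s_*(g)$.*

Below, $c$ and $C$ are positive constants independent of $N$, angle brackets denote averages over units, and $s_{\min}$ is the least singular value.

### The Optimal Profile

**Lemma 1.** *The maximum in equation 4 is attained and is strictly increasing in $s$. Every maximizer has $Q=1$ and*

$$d\nu\propto e^{a\psi^2-\lambda f}d\gamma_\sigma,\qquad\lambda>0,\qquad a=\frac1{2q}\left(\int\frac{u^2}{\sigma^2}\,d\nu-1\right).\tag{6}$$

*Proof.* We have $g\psi_{\rm m}\le\sigma\le g$, so a maximizing sequence is tight. Existence follows because $q$ is weakly continuous, while $K$ and $Q$ are lower semicontinuous.

When $\nu$ is mixed with another profile, the resulting change of $\sigma$ contributes $a\,\delta q$ to $\Sigma$ at first order. By convexity, a maximizer therefore minimizes $K(\cdot|\gamma_\sigma)-a\int\psi^2$ among admissible profiles, with $\sigma$ and $a$ held fixed. For the family in equation 6, $Q\to0$ as $\lambda\to\infty$. Also $Q\to\infty$ as $\lambda\to0$, since $\int f\,du$ diverges at $-\eta_{\rm m}$. The member with $Q=1$ is the unique solution of this strictly convex problem.

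For monotonicity, vary $s$ with $u$ either fixed or proportional to $\eta_{\rm m}$, and denote $d/ds$ by a dot. Since $\dot\eta_{\rm m}=\psi_{\rm m}$, in both cases $\dot u\ge-\psi_{\rm m}$. We have $\dot\psi=(\psi+\dot u)/y$, and so

$$\dot y=2\psi(y+s)^2\dot\psi-1\ \ge\ (\psi^2-\psi_{\rm m}^2)\frac{(y+s)^2}{y}-1=\frac ys>0.$$

In the first case $\psi$ increases. In the second, $\psi/\eta_{\rm m}$ does not increase, because this is equivalent to $\eta_{\rm m}/\psi_{\rm m}\le\cosh^2x-x\coth x$. That inequality is an equality at $x_{\rm m}$, and its right side is increasing because $(x\coth x)'\le2x$.

Now take $s'>s$ and dilate a profile by a factor $j\in[1,\eta_{\rm m}(s')/\eta_{\rm m}(s)]$. By the intermediate value theorem, we can choose $j$ so that $\sigma$, computed at $s'$, is also multiplied by $j$. Then $w$ and $\Sigma$ are unchanged. The value of $y$ has increased pointwise, since it does so at both ends of the range of $j$ and is monotone in $u$. Hence $Q$ has strictly decreased, and the new profile is admissible but not a maximizer. ∎

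The same dilation shows that the half-Gaussian is admissible for all $s\ge s_{\rm mf}(g)$.

Call a profile *regular* if it has a bounded density, compact support in $(-\eta_{\rm m},\infty)$, and $Q<1$. Every admissible profile used below satisfies $\nu\le C\gamma_{\sigma'}$ for some $\sigma'\le1.1\sigma$, and can be approximated by regular profiles as follows. Removing a little mass at the bottom of the support lowers $Q$ strictly, because $f$ is decreasing, and we then remove a distant upper tail. Along these approximations $w$ converges in $L^2(\gamma)$, so $\Sigma$ converges.

## The Kac–Rice Approach

For $x\ne0$, write $\phi$ and $h$ for the vectors with entries $\phi(x_i)$ and $h(x_i)$, and let $q(x)=\langle\phi^2\rangle$. The Kac–Rice formula (Azaïs and Wschebor, 2009, chapter 6) gives

$$E\mathcal N=P(0\text{ is stable})+\int\prod_i\gamma_{g\sqrt{q(x)}}(h_i)\;E_x\big[|\det M|;\,M\text{ stable}\big]\,dx,\tag{7}$$

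where $E_x$ and $P_x$ are conditioned on $F(x)=0$. We also use its versions for weighted counts and for pairs of points. Under $P_x$,

$$gJ=gJ_0\Pi+h\phi^T/\|\phi\|^2,\tag{8}$$

where $J_0$ has the original distribution and $\Pi$ projects onto $\phi^\perp$. With $\Lambda=\operatorname{diag}\phi'(x_i)$, we can write

$$z-M=Y(z)\Lambda,\qquad Y(z)=D(z)-gJ,$$

where $D(z)$ is diagonal with entries $d_i(z)=(1+z)\cosh^2x_i-s$.

We need a determinant identity of the kind used by Touboul (2026). If $X$ is a deterministic $n\times n'$ matrix with $n\le n'$, and $G$ has independent centered Gaussian entries of variance $g^2/N$, then

$$E\det\big[(X+G)(X+G)^*\big]\ge N\int_0^\infty e^{-Nt}\det(XX^*+g^2t)\,dt,\tag{9}$$

with equality when $n=n'$. To see this, apply the Cauchy–Binet formula and expand in minors of $G$. Distinct minors are orthogonal, and those of order $k$ have mean square $k!(g^2/N)^k$. The left side is therefore $\sum_k\binom{n'-n+k}{k}k!(g^2/N)^ke_{n-k}(XX^*)$, where $e_j$ is the $j$th elementary symmetric function of the eigenvalues. The right side is the same sum without the binomial coefficient.

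Suppose all $|x_i|>x_{\rm m}$, $Q(x)=\langle f\rangle<1$ and $\operatorname{Re}z\ge0$. For any orthogonal projection $\Pi$ and any matrix $L$ of rank $r$,

$$E|\det(D-L-gJ_0\Pi)|^2\le\frac{(1+\|D^{-1}L\|)^{2r}}{1-Q(x)}\prod_i|d_i|^2.\tag{10}$$

Indeed, removing $\Pi$ can only increase the left side, by Jensen's inequality and linearity in each row. In equation 9, $L$ then costs at most the displayed numerator, since at most $r$ singular values of $1-D^{-1}L$ exceed 1. Finally, $\prod_i(1+g^2t/|d_i|^2)\le e^{NtQ(x)}$.

## Analysis of the Mean Number of Stable Fixed Points

### Excluding Unstable Configurations

Knowing the typical spectrum of $M$ is not enough, because equation 7 can be dominated by exponentially rare events. We must show that, when $Q>1$, stability is less likely than any exponential.

**Lemma 2.** *Consider a sequence of points with $\langle x^2\rangle\le C_0$ and $q(x)\ge q_0>0$ whose empirical distributions converge weakly to $\mu$. If $\mu(h'>0)=1$ and $\int f\,d\mu\le1$, then*

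$$\limsup N^{-1}\ln E_x\big[|\det M|;\,M\text{ stable}\big]\le\int\ln h'\,d\mu .$$

*Otherwise the left side is $-\infty$.*

*Proof.* Hadamard's inequality gives $E_x(\det M)^2\le C^N$. We may therefore discard events of probability $e^{-HN}$, with $H$ fixed but arbitrary. We first discard the event that $\|J_0\|$ exceeds a large constant, so that $\|M\|\le C$. Note also that $\|\Lambda^{-1}\|\le e^{C\sqrt N}$.

*Step 1: the determinant of a stable matrix.* For each $n$, $N^{-1}\operatorname{tr}M^n$ is within any fixed distance of $\int(-h')^nd\mu$, except with probability $e^{-cN^2}$. The conditioning has rank one and changes this trace by $O(1/N)$. Without it, Wick's formula gives $O(1/N)$ for every word containing $J$, because a closed directed walk visits no more vertices than it has distinct edges. The trace is $C/N$-Lipschitz in $\sqrt NJ_0$ on the set retained, so Gaussian concentration applies.

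Suppose a probability measure $\theta$ on a fixed compact subset of the closed left half-plane has exactly these moments. Its Cauchy transform agrees near infinity with that of the law of $-h'$, and is analytic for $\operatorname{Re}z>0$. Stieltjes inversion then gives $\mu(h'<0)=0$, and

$$\int\ln|z-\zeta|\,d\theta(\zeta)=U(z):=\int\ln(z+h')\,d\mu\qquad(z>0).$$

By compactness of the set of such $\theta$, finitely many approximate moments suffice for approximate conclusions. Outside a discarded event, stability is thus impossible if $\mu(h'<0)>0$, and otherwise it implies

$$\big|N^{-1}\ln\det(z-M)-U(z)\big|\le\epsilon/2\tag{11}$$

on any prescribed compact interval of positive $z$. A stable matrix has $|\det M|\le\det(z-M)$. Letting $z\downarrow0$ proves the stated bound, which is $-\infty$ if $\mu(h'=0)>0$.

*Step 2: a lower bound on volumes.* It remains to treat $\mu(h'>0)=1$ with $\int f\,d\mu>1$. We can choose $z_0,t_0,\epsilon>0$ so that

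$$\int\ln\big(1+g^2t_0/d(z)^2\big)\,d\mu-t_0\ge4\epsilon\qquad(z_0\le z\le2z_0).$$

For a large fixed $m$, let $V(z)$ be the volume spanned by the first $N-m$ rows of $Y(z)\Pi=(D-gJ_0)\Pi$. Apply equation 9 in $\phi^\perp$, keeping only $t_0\le t\le t_0+1/N$. By interlacing, the projection and the missing rows cost a factor $e^{O(\sqrt N)}$. Hence

$$(\det\Lambda)^2\,EV^2\ge e^{N(2U(z)+3\epsilon)}.\tag{12}$$

As a function of any one row, $V^2$ is a multiple of a noncentral chi-square variable $X$ with $m$ degrees of freedom. With $S=EX$,

$$Ee^{-tX}=(1+2t)^{-m/2}e^{-t(S-m)/(1+2t)}\le(1+2tS/m)^{-m/2}.$$

Integrating against $t^{p-1}$, for an integer $p<m/2$, gives $(EX^{-p})^{-1/p}\ge(1-2p/m)EX$. The reverse Minkowski inequality lets us apply this successively to the independent rows, as in the tensorization of reverse hypercontractivity (Borell, 1982). We obtain

$$P\big(V^2\le e^{-\epsilon N}EV^2\big)\le\big[e^{\epsilon}(1-2p/m)\big]^{-pN}.$$

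Taking $p$ and then $m$ large, we discard this event at all points of an evenly spaced grid of $kN$ values in $[z_0,2z_0]$. Since $|\det Y|\ge V\,s_{\min}(Y)^m$, equations 11 and 12 show that stability forces

$$s_{\min}(Y(z))\le\omega:=e^{-\epsilon N/2m}\quad\text{at every grid point.}$$

*Step 3: this is too unlikely.* At each grid point, some row lies within $\sqrt N\omega$ of the span of the others (as in Rudelson and Vershynin, 2008). One row $i$ must do so at $k$ different points $z_1,\dots,z_k$. Let $v_j$ be a unit normal to the other rows of $Y(z_j)$, chosen as a function of those rows. Then $\|(z_j-M)\Lambda^{-1}v_j\|\le\sqrt N\omega$.

These approximate eigenvectors are quantitatively independent. Given a unit vector $(c_1,\dots,c_k)$, choose $j$ with $|c_j|\ge k^{-1/2}$ and apply $\prod_{l\ne j}(M-z_l)\Lambda^{-1}$ to $\sum_lc_lv_l$. The result has norm at least $cN^{-k}$, so $\|\sum_lc_lv_l\|\ge e^{-C\sqrt N}$.

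By interlacing, the matrix with columns $\Pi v_j$ has $k-1$ singular values at least $e^{-C\sqrt N}$. Given the other rows, the probability that row $i$ is within $\sqrt N\omega$ of orthogonality to every $v_j$ is thus at most $(e^{C\sqrt N}\omega)^{k-1}$. There are polynomially many choices of $i$ and of the $z_j$. Taking $k$ large completes the proof. ∎

### Stability of Regular Configurations

Call a fixed point *robust* if $\|J\|\le R$ and $\|(z-M)^{-1}\|\le R$ for all $\operatorname{Re}z\ge0$.

**Lemma 3.** *Let $\mathcal X$ be a compact subset of $\{|x|>x_{\rm m}\}$ and let $\delta>0$. There is $R$ such that, uniformly over $x\in\mathcal X^N$ with $Q(x)\le1-\delta$, we have $P_x(\text{robust})\to1$ and, for large $N$,*

$$c\prod_ih'(x_i)\le E_x\big[|\det M|;\,\text{robust}\big]\le C\prod_ih'(x_i).$$

*Proof.* The effect of the rank-one term in equation 8 is governed by $T(z)=\phi^TD(z)^{-1}h/\|\phi\|^2$. On $\mathcal X$,

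$$\frac{h_i}{\phi_i\,d_i(0)}=\frac{x_i\coth x_i-s}{\cosh^2x_i-s}\le1-c .$$

Since $0<\operatorname{Re}d_i(z)^{-1}\le d_i(0)^{-1}$, it follows that

$$\operatorname{Re}T(z)\le1-c\qquad(\operatorname{Re}z\ge0).\tag{13}$$

With high probability $\|J\|\le C$. Then $s_{\min}(Y(z))$ is Lipschitz in $z$, and is large for large $|z|$. By continuity and a finite net, it suffices to show, for one small $\epsilon$ and each $z$ in a bounded region, that $\epsilon/2\le s_{\min}(Y)\le2\epsilon$ has vanishing probability.

Let $G$ be a standard Gaussian vector in $\mathbb C^N=\mathbb R^{2N}$, and let $\mathcal V=\{v:r_0\le\|v\|/\sqrt N\le8/\epsilon\}$, with $r_0$ large and $\epsilon r_0\le1/2$. On the event in question, the component of $G$ along the least singular direction gives

$$\tfrac12e^{-2\epsilon^2r_0^2N}\le P_G(Y^{-1}G\in\mathcal V)=|\det Y|^2I,\qquad I=\int_{\mathcal V}(2\pi)^{-N}e^{-\|Yv\|^2/2}dv.$$

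We claim that $E_xI\le e^{-cN}\prod_i|d_i|^{-2}$ for large $N$, with $c$ independent of $\epsilon$. Together with equation 10 and Markov's inequality, this excludes the event once $\epsilon$ is small.

To prove the claim, put $r=\|v\|/\sqrt N$ and $\beta=\phi^Tv/\|\phi\|^2$. Let $\Gamma$ be $1/N$ times the $2\times2$ Gram matrix of the real and imaginary parts of $\Pi v$, so $\operatorname{tr}\Gamma\le r^2$. The mean of the integrand is the density, at $\zeta=Dv-\beta h$, of $N$ independent planar Gaussians with covariance $1+g^2\Gamma$.

Divide the range of $(r,\beta,\Gamma)$ into polynomially many cells of diameter $1/N$. Freezing these parameters in a cell changes the density by a bounded factor. The cell then contributes at most a constant times $\prod_i|d_i|^{-2}$ times the probability that $v=D^{-1}(\beta h+\zeta)$ reproduces $r$ and $\beta$. Now $E\|D^{-1}\zeta\|^2\le N(2/g^2+r^2)(1-\delta)$. For large $r_0$ and any fixed $\delta'>0$, Gaussian concentration gives, except with probability $e^{-cN}$,

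$$\|D^{-1}\zeta\|\le(1-\delta/4)r\sqrt N,\qquad|\phi^TD^{-1}\zeta|\le\delta'r\|\phi\|^2.$$

Reproducing $\beta$ requires $|\beta||1-T|\le\delta'r+O(1/N)$, so $|\beta|\le C\delta'r$ by equation 13. For small $\delta'$ this gives $\|v\|\le(1-\delta/8)r\sqrt N$, and $r$ is not reproduced. This proves the claim.

Finally, linearity in the rows gives $E_x\det(-M)=(1-T(0))\prod_ih'(x_i)$. Equations 10 and 13 and the Cauchy–Schwarz inequality yield the two bounds. ∎

### The Growth Rate

We begin with the upper bound in Theorem 1. Take $q_0=(s-1)/2s$.

If $q(x)<q_0$, then under $P_x$ the trace of $M$ is Gaussian with mean at least $N(s-1)/2-C$ and variance at most $g^2$. Stability therefore has probability at most $e^{-cN^2}$, as it does at $x=0$. The identity $Mx=h-h'x+gJ(\phi'x-\phi)$, with products taken componentwise, gives

$$\big(E_x(\det M)^2\big)^{1/2}\le C^N(1+\|x\|)^N\min(1,\|x\|^2).$$

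The last factor makes the integral in equation 7 converge at the origin, and this region contributes at most $e^{-cN^2+O(N\ln N)}$. The region with $q(x)\ge q_0$ and $\langle x^2\rangle>C_0$ contributes at most $e^{(C-cC_0)N}$, by Hadamard's inequality and the Gaussian tail.

The remaining empirical distributions lie in a weakly compact set. Cover it by finitely many small neighborhoods, and apply Lemma 2 and Sanov's theorem with reference density $e^{-|x|}/2$. This bounds the growth rate by the supremum of

$$-\int\mu\ln\mu\,dx+\int\ln h'\,d\mu-\frac12\ln(2\pi g^2q)-\frac{\int h^2d\mu}{2g^2q}$$

over the $\mu$ allowed by Lemma 2. In the variables $(b,u)$, this expression is the conditional entropy of $b$ given $u$, minus $K(\nu|\gamma_\sigma)$. It is therefore at most $\Sigma_*$.

For the lower bound, fix a regular profile with $Q\le1-2\delta$, and abbreviate $K=K(\nu|\gamma_\sigma)$. Call a fixed point *good* if it is robust, all $u_i$ lie in the support of $\nu$, and

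$$|q(x)-q|\le N^{-4},\qquad Q(x)\le1-\delta,\qquad\big|\langle\ln w(u_i/\sigma)\rangle-K\big|\le\epsilon.$$

Give it the weight $\mathcal W(x)=\prod_iw(u_i/\sigma)$, and let $Z$ be the total weight of good fixed points.

By Lemma 3, the determinant in the Kac–Rice formula supplies the Jacobian from $x$ to $u$. Thus $EZ$ is, within constant factors, $2^N$ times the probability that independent samples from $\nu$ satisfy the three constraints. The first constraint has probability of order $N^{-7/2}$, by the local limit theorem for bounded densities. The other two fail with exponentially small probability. Therefore

$$2^NN^{-4}\le EZ\le C2^N.\tag{14}$$

Each weight is at most $e^{N(K+\epsilon)}$, so $E\mathcal N\ge e^{N(\Sigma(\nu)-2\epsilon)}$. Approximating a maximizer by regular profiles proves Theorem 1. ∎

## Analysis of the Typical Network

### Pairs of Fixed Points

We use a weighted second moment (Achlioptas and Peres, 2004), followed by concentration (in the spirit of Frieze, 1990). Let $\alpha(\xi)=\psi(\sigma\xi)/\sqrt q$. We write $E_\rho$ for the average over standard Gaussians $\xi,\tilde\xi$ with correlation $\rho$, and a tilde for evaluation at $\tilde\xi$. Mehler's formula states that $E_\rho[v\tilde v]=\sum_nv_n^2\rho^n$, where the $v_n$ are the Hermite coefficients of $v$. Define

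$$A(\rho,t)=t\rho+\ln\frac12\sum_{\tau=\pm1}E_{\tau\rho}\big[w\tilde w\,e^{-t\tau\alpha\tilde\alpha}\big],$$

$$B(\rho,t)=t(1-\rho)-\Sigma(\nu)+\ln\sum_{\tau=\pm1}E_{\tau\rho}\big[\sqrt{w\tilde w}\,e^{-t(\alpha-\tau\tilde\alpha)^2/2}\big].$$

Note that $A(0,0)=0$ and $A(-\rho,-t)=A(\rho,t)$. A profile satisfies the *overlap condition* if:

1. $\Sigma(\nu)>0$;
2. for some $k$, $A(\rho,k\rho)$ has negative second derivative at $\rho=0$;
3. for each $0<\rho<1$ there is $t$ with $\min(A,B)<0$.

For $t\ge0$, the Cauchy–Schwarz inequality gives

$$B\le-\Sigma(\nu)+t(1-\rho)+e^{-2t\psi_{\rm m}^2},\tag{15}$$

so condition 1 implies condition 3 near $\rho=1$.

Suppose $w$ converges in $L^2(\gamma)$, and $\alpha$ converges in measure while remaining bounded above and away from zero. Expanding the exponentials and using Mehler's formula shows that $A$ and $B$ converge locally uniformly on $|\rho|<1$, together with their derivatives. Combined with equation 15, this shows that the overlap condition is open under such convergence.

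**Lemma 4.** *If a regular profile satisfies the overlap condition, then for every $\epsilon>0$, $\mathcal N\ge e^{N(\Sigma(\nu)-2\epsilon)}$ with high probability.*

*Proof.* By compactness there is $c_0>0$ such that each $\rho\in[0,1)$ has a bounded $t$ with either $A\le-c_0\rho^2$ or $B\le-c_0$. We may take $\epsilon<\min(c_0,\Sigma(\nu))/4$.

For two good points, let $\rho=\phi(x)\cdot\phi(\tilde x)/Nq$. By the symmetry $\tilde x\to-\tilde x$ we need only consider $\rho\ge0$. Pairs with $\tilde x=\pm x$ contribute at most $C4^Ne^{-N(\Sigma(\nu)-\epsilon)}$ to $EZ^2$. When $\|J\|\le R$, the matrix $M(x)$ is Lipschitz in $x$ with a constant independent of $N$. Distinct robust points are therefore at Euclidean distance at least $c$, and all other pairs have $1-|\rho|\ge c/N$.

Conditioning on both fixed points replaces the last term in equation 8 by a matrix of rank two and norm $O(\sqrt N)$. By equation 10, the conditional mean of $|\det M(x)\det M(\tilde x)|$ is at most $N^C\prod_ih'(x_i)h'(\tilde x_i)$.

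Divide the range of $\rho$ into cells of width $N^{-4}$. In each cell, the Kac–Rice density in the variables $(u_i/\sigma,\tilde u_i/\sigma)$ is, up to a bounded factor, a product of standard bivariate Gaussians with correlations $\tau_i\rho$, where $\tau_i=b_i\tilde b_i$. Insert the factor $\exp t(N\rho-\sum_i\tau_i\alpha_i\tilde\alpha_i)$, which is of order 1 on the cell, and drop the constraints. The integral factorizes, and the cell contributes at most $N^C4^Ne^{NA}$.

Alternatively, use $\mathcal W\le\sqrt{\mathcal W}e^{N(K+\epsilon)/2}$ and the relation $\langle(\alpha-\tau\tilde\alpha)^2\rangle=2(1-\rho)+O(N^{-4})$. The same steps give the bound $N^C4^Ne^{N(B+\epsilon)}$.

Consequently $EZ^2\le N^C4^N$, and pairs with $|\rho|\ge N^{-1/3}$ contribute at most $4^Ne^{-cN^{1/3}}$. By equation 14 and the Paley–Zygmund and Markov inequalities, there is a set $\mathcal A$ of matrices, of probability at least $N^{-C}$, on which $Z\ge2^NN^{-5}$ and the weighted mean of $\rho^2$ is at most $3N^{-2/3}$. On $\mathcal A$, the matrix

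$$\mathcal C=Z^{-1}\sum_{x\text{ good}}\mathcal W(x)\,\phi(x)\phi(x)^T$$

has Frobenius norm at most $2N^{2/3}$.

By Gaussian isoperimetry, with high probability $J=J'+\Delta$, where $J'\in\mathcal A$ and $\|\Delta\|_F^2\le C\ln N/N$. Over the good points of $J'$, the weighted mean of $\|\Delta\phi\|^2$ is $\operatorname{tr}(\Delta\mathcal C\Delta^T)\le CN^{-1/3}\ln N$. Points carrying at least half the weight therefore have residual $\|F(x)\|=O(N^{-1/7})$ in the network $J$.

The Newton–Kantorovich theorem gives an exact fixed point of $J$ within $O(N^{-1/7})$ of each of them. These fixed points are distinct, because the original points are separated by $c$. They are stable, because $M$ has changed by $o(1)$ in norm and its resolvent was bounded on the closed right half-plane. Their number is at least $\frac12Ze^{-N(K+\epsilon)}$. ∎

By openness and approximation, the conclusion of Lemma 4 extends to the non-regular admissible profiles below. A regular profile also remains regular, and keeps the overlap condition, under a small change of $s$.

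### Beyond the Mean-Field Transition

We now prove Theorem 2. Let $\sigma_0$ be the value of $\sigma$ for $\nu_0$, and let $\nu_1\propto e^{-\lambda f}\gamma_{\sigma_0}$ have $Q=1$. As in Lemma 1, $\nu_1$ is the unique admissible minimizer of $K(\cdot|\gamma_{\sigma_0})$. It differs from $\nu_0$, whose density relative to $\gamma_{\sigma_0}$ is constant on $u>\eta_{\rm m}$.

The mixture $\nu_\epsilon=(1-\epsilon)\nu_0+\epsilon\nu_1$ is admissible. The coefficient $a$ in equation 6 vanishes for a mean-field profile, so the change of $\sigma$ has only a second-order effect. Convexity gives

$$\Sigma(\nu_\epsilon)\ge\Sigma(\nu_0)+c\epsilon\tag{16}$$

for small $\epsilon$. It suffices to verify the overlap condition for $\nu_\epsilon$.

Let $W$ be the even part of $w$, and let $v$ be the odd part of $w\alpha$. In $L^2(\gamma)$ we have $\|W-1\|\le C\epsilon$. The Cauchy–Schwarz inequality gives $\|v\|^2\le\int Ww\alpha^2d\gamma\le1+C\epsilon$.

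Normalize the weight $w\tilde w$ in the definition of $A$ to a probability measure. Its total mass is $E_\rho[W\tilde W]\in[1,1+C\epsilon^2]$. The mean of the bounded variable $\tau\alpha\tilde\alpha$ under it is $E_\rho[v\tilde v]/E_\rho[W\tilde W]$. For $\rho\ge0$ and $t\le0$, Hoeffding's lemma gives

$$A(\rho,t)\le C\epsilon^2+t\,\Xi(\rho)+Ct^2,\qquad\Xi(\rho)=\rho-E_\rho[v\tilde v].\tag{17}$$

At $\epsilon=0$, $v$ is odd and bounded with $\|v\|\le1$, so its first Hermite coefficient has $v_1^2<1$. Thus $\Xi\ge(1-v_1^2)\rho(1-\rho^2)$, and $\nu_0$ satisfies conditions 2 and 3 through $A$. If $\Sigma(\nu_0)>0$, openness finishes the proof.

For the half-Gaussian, convergence still gives condition 2, and condition 3 on any fixed interval $\rho\le\rho_0<1$. Put $\vartheta=\sqrt{1-\rho}$. Uniformly in small $\epsilon$, $v\ge c$ on $(0,1)$ and $v\le-c$ on $(-1,0)$. The variables $\xi,\tilde\xi$ fall in these two different intervals with probability at least $c\vartheta$. Hence

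$$\Xi=\rho-\|v\|^2+\tfrac12E_\rho(v-\tilde v)^2\ge c\vartheta-\vartheta^2-C\epsilon.$$

Equation 17 now gives $\min_tA<0$ for $C'\epsilon\le\vartheta\le\vartheta_0$, with $C'$ large and $\vartheta_0$ small. For $\vartheta\le C'\epsilon$, equations 15 and 16 give $B<0$ at $t=\epsilon^{-1/2}$. Regular approximation and Lemma 4 prove Theorem 2. ∎

### The Optimal Profile at Strong Self-Coupling

From now on $s\to\infty$, and constants are independent of $g$ and $s$. Consider a maximizer with $\Sigma_*\ge-1$. Its relative entropy is bounded, so $\int u^2d\nu\le C\sigma^2$ and $|a|\le C$. With $\kappa=\lambda f$, equation 6 becomes

$$w=Z_0^{-1}e^{-a(1-\psi^2)-\kappa},\qquad\Sigma_*=\ln(2Z_0)+\lambda+a\int(1-\psi^2)\,d\nu,\tag{18}$$

where $0\le1-\psi^2\le1/s$.

This profile minimizes $K(\cdot|\gamma_\sigma)-a\int\psi^2+\lambda Q$ without constraint. Compare it with $\gamma_\sigma$ conditioned on $u>\sigma$, which has $Q\le1/2$ for large $s$. The comparison gives $\lambda\le C$. Equation 18 then gives $Z_0\ge c$ and $w\le Ce^{-\kappa}$.

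By equation 2,

$$-\frac{d\ln\kappa}{du}=4\psi(1+s/y)^2\ge3.\tag{19}$$

Thus $e^{-\kappa}$ rises from 0 to 1, with exponential tails, over a distance of order 1 around the point $u_*$ where $\kappa=1$.

Suppose now that $g\to\infty$ with $s-\frac14\ln g$ bounded, and put $p=1/(\sqrt{2\pi}g)$. The Gaussian $\gamma_g$ conditioned on $u>\ln g$ is admissible and shows that $\Sigma_*\ge-1$. Since $Q=1$, we have $\lambda=\int\kappa w\,d\gamma\le C/g$. Therefore $y_*=y(u_*)=g\sqrt\lambda\le C\sqrt g$, so $|u_*|=O(\ln g)$ and $Z_0\to1/2$. Changing variables from $u$ to $\kappa$,

$$\lambda=2p(1+o(1))\int_0^\infty\frac{e^{-\kappa}\,e^{-u^2/2\sigma^2}}{4\psi(1+s/y)^2}\,d\kappa,\qquad y=y_*/\sqrt\kappa.$$

The range $1/2\le\kappa\le1$ gives $(y_*+s)^2\ge cg$, so $s/y_*\to0$. Dominated convergence then gives $\lambda=\frac p2(1+o(1))$, and hence

$$u_*=\tfrac12\ln(4y_*)-s+o(1)=\tfrac14\ln(8pg^2)-s+o(1).$$

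Because $1-\psi^2\le\sqrt\kappa/y_*$, the terms involving $a$ in equation 18 contribute only $O(g^{-3/2})$.

Let $\hat u$ be a random variable with distribution function $e^{-\kappa(u)}$, so that $\kappa(\hat u)$ is a standard exponential. Equation 19 and dominated convergence give $E\hat u=u_*+\gamma_E/4+o(1)$. Therefore $Z_0=\frac12-pE\hat u+o(p)$, and

$$\Sigma_*=\frac{2}{\sqrt{2\pi}\,g}\left[s-\frac14\ln\frac{8g}{\sqrt{2\pi}}+\frac{1-\gamma_E}4+o(1)\right].\tag{20}$$

In the same regime the half-Gaussian has $Q=8pg^2e^{-4s}(1+o(1))$. Together with monotonicity in $s$, these two formulas prove equation 5.

### The Typical Number at Strong Self-Coupling

As $s\to\infty$, $\alpha\to1$ uniformly. We first treat the limiting problem. Let $\Phi$ be the standard Gaussian distribution function.

**Lemma 5.** *Let $\alpha=1$ and $w=1_{\xi>-\ell}/\Phi(\ell)$, with $0\le\ell\le\infty$. Then condition 2 holds, and $\min_tA<0$ for every $0<\rho<1$.*

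*Proof.* Write $2\Phi(\ell)=1+\beta$. Split $\Omega(\rho)=E_\rho[w\tilde w]=1+\Omega_e+\Omega_o$ into its constant, even and odd parts, and put $r=\frac2\pi\arcsin\rho$. We have $\Omega(1)=2/(1+\beta)$ and $\Omega(-1)=4\beta/(1+\beta)^2$, and the power series of $\Omega$ has nonnegative coefficients. Also, $\Phi(\ell)^2\Omega'(\rho)$ is the bivariate Gaussian density at $(\ell,\ell)$, which is largest at $\ell=0$. These facts give

$$\Omega_e\le\frac{\beta(1-\beta)}{(1+\beta)^2}\rho^2,\qquad\Omega_o\le\frac r{(1+\beta)^2}.$$

Set $\chi=\sqrt{1-\rho^2}$ and $r=\rho(1-m)$. The function $1-m=\frac2\pi\int_0^\infty(v^2+2\chi v+1)^{-1}dv$ is convex in $\chi$, with end values $1$ and $2/\pi$. Hence $m\ge\chi/3$, and so $(1-m)(\chi^2-m)\le\frac49\chi^2$.

Choose $t=\operatorname{artanh}r-\operatorname{artanh}\rho$, so that $e^{-t\tau}$ is proportional to $k_\tau=(1+\tau\rho)/(1+\tau r)$. Then

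$$A=\ln\frac12\sum_\tau k_\tau\Omega(\tau\rho)-\int_r^\rho\frac{\rho-v}{1-v^2}\,dv\le\frac{(1-\rho r)\Omega_e-(\rho-r)(r-\Omega_o)-\frac12(\rho-r)^2}{1-r^2},$$

where we used $\ln z\le z-1$. Substituting the bounds on $\Omega_e$ and $\Omega_o$,

$$\frac{(1-r^2)(1+\beta)^2}{\rho^2}A\le-\frac{m^2}2+(1-m)(\chi^2-m)\beta-\chi^2\beta^2\le\chi^2\left(-\frac1{18}+\frac{4\beta}9-\beta^2\right)\le-\frac{\chi^2}{162}.$$

Since $t$ is a smooth odd function of $\rho$, this also gives condition 2. ∎

To finish Theorem 3, we show that for large $s$ every maximizer with $\Sigma_*>0$ satisfies the overlap condition. Lemma 4 then gives the lower bound, and Theorem 1 with Markov's inequality gives the upper bound. Suppose there is a sequence of counterexamples with $s\to\infty$, and pass to subsequences as needed.

If $g$ stays bounded, $\gamma_g$ conditioned on $u>-s/2$ shows that $\Sigma_*\to\ln2$. Since $w$ is bounded, $w\to1$ in $L^2(\gamma)$, which is the case $\ell=\infty$. If $g\to\infty$, let $u_*/\sigma\to-\ell$. By equations 18 and 19, $w$ converges to the profile of Lemma 5, and $\Sigma_*\to\ln(2\Phi(\ell))$, which forces $\ell\ge0$. Whenever $\ell>0$, Lemma 5 and openness give a contradiction.

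It remains to treat $g\to\infty$ with $\ell=0$. Lemma 5 gives condition 2 and covers $\rho\le\rho_0$ for any fixed $\rho_0<1$. For larger $\rho$, put $\vartheta=\sqrt{1-\rho}$ and $t=\ln\vartheta^{-2}$. Using $\ln z\le z-1$ and $2\psi_{\rm m}^2\ge1$,

$$B+\Sigma_*\le(1+t)\vartheta^2-\mathcal D-\mathcal M,\tag{21}$$

where

$$\mathcal D=\tfrac12E_\rho\big(\sqrt w-\sqrt{\tilde w}\big)^2,\qquad\mathcal M=E_\rho\Big[\sqrt{w\tilde w}\,\big(1-e^{-t(\alpha-\tilde\alpha)^2/2}\big)\Big]\ge0.$$

The function $w$ rises from below $1/4$ to above 1 across an interval of length $C/g$ near $\xi=0$. For $\vartheta\ge1/g$, the pair $\xi,\tilde\xi$ straddles this interval with probability at least $c\vartheta$. By Mehler's formula, $\mathcal D/(1-\rho)$ is nondecreasing in $\rho$. Together these facts give

$$\mathcal D\ge c\min(\vartheta,g\vartheta^2).$$

Once $\rho_0$ is close to 1, equation 21 therefore gives $B<0$ unless $1+t\ge cg$. In that last range it also gives $B<0$ unless $\Sigma_*\le(1+t)e^{-t}$. In the remaining case, equation 20 and monotonicity force $s=\frac14\ln g+O(1)$, so $\lambda\ge c/g\ge c'/t$.

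Here we use the marginal stability of the maximizer. Since $g,s\le Ct$, equation 2 bounds the $\xi$-derivatives of $\ln f$ and $\ln w$ by $t^C$ wherever $f\le2t^3$. Write $\tilde\xi=\rho\xi+\sqrt{1-\rho^2}\,\zeta$, and restrict the average defining $\mathcal M$ to $f\le t^3$ and $|\xi|,|\zeta|\le t$. On this set $|\tilde\xi-\xi|\le3te^{-t/2}$. Because $(d\alpha/d\xi)^2=f$, the integrand equals

$$\tfrac t2\,wf\,(\tilde\xi-\xi)^2\big(1+o(1/t)\big).$$

Since $w\le Ce^{-\lambda f}$, the excluded values of $\xi$ contribute only $o(1/t)$ to $\int wf\,d\gamma=Q=1$. Thus $\mathcal M\ge(t-o(1))\vartheta^2$, and equation 21 gives

$$B\le(1+o(1)-cg)\,\vartheta^2<0.$$

This contradiction completes the proof of Theorem 3. ∎

## Discussion

The mean-field calculation achieves stability by choosing a branch for each unit while holding the distribution of inputs fixed. A network with exponentially many candidate states has a second option. It contains fixed points whose inputs avoid the values that make units most sensitive, and their rarity is measured by the relative entropy in equation 3. Using this option raises the entropy and moves the onset of multistability to weaker self-coupling. At large gain the shift tends to $(1-\gamma_E)/4\approx0.106$. The optimal profile is always marginally stable, and this property is what controls nearby pairs of fixed points close to the transition.

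Two questions remain open. First, we have not proved that the typical and mean growth rates agree in the bounded region where $s<s_0$ and $\Sigma_*>0$. There, Theorem 1 gives an upper bound, Theorem 2 gives a lower bound from slightly below the mean-field line upward, and equality would follow from verifying the overlap condition for a maximizer. Second, our results concern the existence and number of stable states rather than the time needed to reach them. The exponentially long transients observed by Stern et al. (2014) are not established here.
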